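\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\newtheorem{pr}{Proposition}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\he}{\tfrac{\eta}{2}}

\begin{document}

\title[The homogeneous Baxter equation of the open XYZ chain]
{Classical Heun operators and the homogeneous Baxter equation of the open XYZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the open spin-$\frac12$ XYZ chain of $N$ sites with boundary fields that obey no constraint. It is shown that, at every eigenvalue of the transfer matrix, the Baxter operator is a Darboux transform of one fixed elliptic Heun operator of the classical kind. The whole spectrum is thereby described by a homogeneous $T$-$Q$ equation, which answers a question left open by Niccoli and Terras. The function $Q$ belongs to an explicit space of dimension $N+1$ built from an elliptic hypergeometric integral. No eigenvalue is missed and no solution is spurious, for any values of the inhomogeneities and in particular for the homogeneous chain.
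\end{abstract}

\maketitle

\section{Introduction}

Baxter's $T$-$Q$ equation \cite{Bax} is the usual way of describing the spectrum of an integrable spin chain. The eigenvalues of the transfer matrix appear as the coefficients for which a homogeneous second order difference equation has a solution $Q$ in a prescribed finite-dimensional space, ordinarily one of polynomials or of theta functions. We here find such a space for the open XYZ chain with general boundary fields. It is made of elliptic hypergeometric functions and is related to Heun operators.

The open XYZ chain \cite{Skl,IK} has six boundary parameters. When they obey one linear constraint, the $T$-$Q$ equation has theta function solutions \cite{FHSY,YZ}, in parallel with the XXZ case \cite{Nep}. Without the constraint, two descriptions are available. Separation of variables \cite{FN,NT} gives quadratic equations for the eigenvalues, which are complete for generic inhomogeneities. The off-diagonal Bethe ansatz \cite{CYSW} adds an inhomogeneous term to the $T$-$Q$ equation. For the XXZ chain an equation with such a term was proved to be complete in \cite{KMN}, and it is still the tool in use for unconstrained fields \cite{NT26}. Homogeneous equations with a non-polynomial $Q$ were studied for the XXX chain in \cite{FSW} and, by means of a $Q$-operator, for the XXZ chain in \cite{LP}. For the general XYZ chain, Niccoli and Terras \cite[Section 3.4]{NT} point out that no complete description of the spectrum by a homogeneous $T$-$Q$ equation is known. Our objective is to give one.

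The notion of a classical Heun operator comes from the work of Tsujimoto, Vinet and Zhedanov \cite{TVZ}. They study second order $q$-difference operators through their effect on rational functions with poles on a grid. The operators that merely displace the poles, which they call classical Heun operators, act two-diagonally on a suitable basis and therefore have hypergeometric solutions. The elliptic operator $W_0$ of this kind has six parameters, as many as the two boundaries of the chain. The Baxter operator has the same singularities as $W_0$ and further ones attached to the sites. We shall see that these can all be removed by a first order operator exactly when the coefficient $\Lambda(u)$ is an eigenvalue of the transfer matrix.

The outcome is the following. Let $V$ be the hypergeometric solution of $W_0V=0$ and let $\eta$ be the anisotropy. A function $\Lambda$ is an eigenvalue if and only if the homogeneous Baxter equation has a nonzero solution of the form
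\[
Q(u)=\frac{\alpha(u)V(u+\he)-\alpha(-u)V(u-\he)}{\theta_1(2u)},
\]
where $\alpha$ is a theta function of order $N+1$ with a fixed multiplier. This holds for all inhomogeneities. We assume that $\eta$ is not a torsion point and that the boundary parameters avoid the linear constraints listed in \eqref{H}.

Some of the tools are borrowed. The function $V$ and its difference equation are due to Spiridonov \cite{Sp01,Sp07}. That a reduction to this equation might exist is suggested by its rigidity in the geometric theory of Rains \cite{Rains16}, although no result of that theory is used. The counting of eigenvalues by the degree of a Wronski map follows Mukhin, Tarasov and Varchenko \cite{MTV}. The zeros of $\alpha$ turn out to obey Bethe equations of the type proposed in \cite{CYSW}.

The paper is organized in this way. The chain and the problem are presented in Section~\ref{sec:chain}. Section~\ref{sec:classical} introduces $W_0$ and solves $W_0V=0$. Section~\ref{sec:darboux} relates $W_0$ to the Baxter operator. In Section~\ref{sec:wronski} we show that $W_0$ has no symmetric factor of first order and deduce the degree of the Wronski map. The main theorem is proved in Section~\ref{sec:spectrum}, and the Bethe equations are the subject of Section~\ref{sec:bethe}. Some remarks in Section~\ref{sec:concluding} close the paper.

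\section{The open XYZ chain and its Baxter equation}\label{sec:chain}

\subsection{Theta functions}
Let $\LL=\Z+\tau\Z$ with $\operatorname{Im}\tau>0$, and let $\theta_1,\dots,\theta_4$ be the Jacobi theta functions with these quasi-periods. We write $[u]=\theta_1(u)$ and $[u\pm v]=[u+v][u-v]$. The letter $\omega$ denotes a half-period $(m+n\tau)/2$ with $m,n\in\Z$, and $n$ refers to this decomposition. Put $s_\omega=1$ if $\omega\in\LL$ and $s_\omega=-1$ otherwise. A meromorphic function $f$ is said to be of \emph{type} $(k,\sigma)$ if
\begin{equation}\label{type}
f(u+\omega)=s_\omega^k\,e^{-2\pi in(ku+\sigma)}f(u-\omega)\qquad\text{for all }\omega .
\end{equation}
Thus $[u+x]$ is of type $(1,x)$ and $[2u+x]$ is of type $(4,2x)$. Types add under multiplication, and the types of $f(u+\delta)$ and $f(-u)$ are $(k,\sigma+k\delta)$ and $(k,-\sigma)$.

We shall use the following standard facts. For a nonzero function of type $(k,\sigma)$, the sum of the zeros minus the sum of the poles is $-\sigma$ modulo $\LL$. For $k>0$ the entire functions of this type form a space of dimension $k$. An even function of type $(2k,0)$ has even order at every half-period, so that it cannot have a simple pole there. The even entire functions of type $(2k,0)$ form a space $\Theta_k$ of dimension $k+1$, whose nonzero elements are the multiples of the products $\prod_{i=1}^k[u\pm x_i]$.

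\subsection{The transfer matrix}
Fix $N\ge1$, an anisotropy $\eta$ and boundary parameters $a_1,\dots,a_6\notin\LL$. We assume throughout that
\begin{equation}\label{H}
k\eta\notin\LL\quad(k=1,2,\dots),\qquad
\pm a_1\pm a_2\pm\dots\pm a_6\notin\LL+\eta\Z\quad\text{for all choices of signs}.
\end{equation}
The second condition says that the boundary fields satisfy no constraint of the kind used in \cite{FHSY,YZ}. The inhomogeneities $\xi_1,\dots,\xi_N\in\C$ are arbitrary. Let
\[
\mu=\sum_{l=1}^6a_l,\qquad b(u)=\prod_{l=1}^6[u+a_l],\qquad
\phi(u)=\prod_{j=1}^N[u\pm\xi_j],\qquad h(u)=[2u\pm\eta].
\]
With $(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(I,\sigma^z,\sigma^y,\sigma^x)$ and $(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)=(1,1,-i,1)$, the eight-vertex $R$-matrix and the boundary matrix are
\[
R(u)=\frac{[\eta]}2\sum_{k=1}^4\frac{\theta_k(u+\he)}{\theta_k(\he)}\,\sigma_k\otimes\sigma_k,\qquad
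K(u;x_1,x_2,x_3)=\frac{[2u]}2\sum_{k=1}^4\frac{\epsilon_k\,\sigma_k}{\theta_k(u)}\prod_{l=1}^3\frac{\theta_k(x_l)}{\theta_1(x_l)} .
\]
Put $K^-=K(u-\he;a_1,a_2,a_3)$ and $K^+=K(u+\he;a_4,a_5,(-1)^{N+1}a_6)$. The sign in front of $a_6$ is a convention which lets us treat even and odd $N$ together. The transfer matrix acts on $(\C^2)^{\otimes N}$ and reads
\begin{multline*}
\mathcal T(u)=b(0)\operatorname{tr}_0\big(K_0^+\,R_{01}(u-\xi_1-\he)\cdots R_{0N}(u-\xi_N-\he)\\
\times K_0^-\,R_{0N}(u+\xi_N-\he)\cdots R_{01}(u+\xi_1-\he)\big).
\end{multline*}
The XYZ Hamiltonian with boundary fields comes from its logarithmic derivative at $u=\he$ for the homogeneous chain, where all the $\xi_j$ vanish.

The matrices $\mathcal T(u)$ commute and their entries lie in $\Theta_{N+3}$ \cite[Proposition 3.1]{NT}. Simultaneous triangularization gives $2^N$ eigenvalues $\Lambda\in\Theta_{N+3}$, counted with algebraic multiplicity, and this multiset depends continuously on $\xi=(\xi_1,\dots,\xi_N)$. Define
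\begin{equation}\label{A}
A(u)=\frac{[2u+\eta]}{[2u]}\,b(u-\he)\,\phi(u+\he).
\end{equation}
The only other fact that we need about the chain is the following result of separation of variables.

\begin{pr}[{\cite[Theorem 3.1]{NT}}]\label{pr:sov}
For almost all $\xi$, a function $\Lambda\in\Theta_{N+3}$ is an eigenvalue of $\mathcal T$ if and only if
\begin{align}
\Lambda(\he+\omega)&=s_\omega^{N+1}e^{\pi in(\mu+(N-1)\eta)}A(\he+\omega),&&\omega=0,\ \tfrac12,\ \tfrac\tau2,\ \tfrac{1+\tau}2,\label{sov1}\\
\Lambda(\he+\xi_j)\Lambda(\he-\xi_j)&=A(\he+\xi_j)A(\he-\xi_j),&&j=1,\dots,N.\label{sov2}
\end{align}
\end{pr}

We have rescaled the periods of \cite{NT} and multiplied the transfer matrix by $b(0)$. It is required there that $K^+$ and $K^-$ be not both scalar. This holds here, since otherwise $\mu\in\LL$.

Let $T^{s}f(u)=f(u+s\eta)$. The Baxter operator is $W_\Lambda=A(u)T^{-1}+A(-u)T-\Lambda(u)$, and $W_\Lambda Q=0$ is the homogeneous Baxter equation
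\begin{equation}\label{TQ}
\Lambda(u)Q(u)=A(u)Q(u-\eta)+A(-u)Q(u+\eta).
\end{equation}
Our problem can now be stated:

\smallskip
{\it Find an explicit finite-dimensional space $\mathcal Q$ of functions such that $\Lambda\in\Theta_{N+3}$ is an eigenvalue of $\mathcal T$ if and only if \eqref{TQ} has a nonzero solution in $\mathcal Q$.}

\section{The classical Heun operator and its hypergeometric solution}\label{sec:classical}

We shall compare $W_\Lambda$ with an operator that depends neither on $\Lambda$ nor on $\xi$. Let
\[
A_0(u)=\frac{[2u+\eta]}{[2u]}\,b(u),
\]
a function of type $(6,\mu+2\eta)$. Let $\Lambda_0$ be the element of $\Theta_3$ such that
\begin{equation}\label{L0}
\Lambda_0(\he+\omega)=s_\omega^{N+1}e^{\pi in(\mu+2\eta)}A_0(\he+\omega),\qquad\omega=0,\ \tfrac12,\ \tfrac\tau2,\ \tfrac{1+\tau}2 .
\end{equation}
It exists and is unique, because the eight points $\pm(\he+\omega)$ are distinct modulo $\LL$. We set
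\begin{equation}\label{W0}
W_0=A_0(u)T^{-1}+A_0(-u)T-\Lambda_0(u).
\end{equation}
The equation $W_0V=0$ is a form of the elliptic hypergeometric equation of \cite{Sp07}. As the signs in \eqref{L0} are essential for us, we derive its solution, by a computation that resembles that of \cite[Section 7]{TVZ}.

\subsection{Action on functions with poles on a grid}
Suppose for the moment that $N$ is odd and $\operatorname{Im}\eta>0$. Put $p=e^{2\pi i\tau}$, $q=e^{2\pi i\eta}$, $z=e^{2\pi iu}$, $e_l=e^{2\pi ia_l}$ and
\[
\theta(x;p)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x),\qquad
\Gamma(x)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx}.
\]
We write $\theta(x)=\theta(x;p)$, and $\pm$ in an exponent indicates a product over both signs. Recall that $[u]$ is a constant multiple of $z^{-1/2}\theta(z)$ and that
\[
\theta(px)=\theta(1/x)=-\theta(x)/x,\qquad\Gamma(qx)=\theta(x)\Gamma(x),\qquad1/\Gamma(x^{\pm1})=\theta(x)\theta(1/x;q).
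\]
Let $r_l=e_l$ for $l=1,2$ and $r_l=pe_l$ for $l=3,\dots,6$. Then
\[
X(z)=z\,\frac{\theta(qz^2)}{\theta(z^2)}\prod_{l=1}^6\theta(r_lz)=\kappa A_0(u)
\]
with a constant $\kappa\neq0$. We introduce the parameters
\[
c=e^{2\pi i(\tau/2+\eta+\mu/4)},\qquad t_l=qr_l/c\quad(l\le6),\qquad t_7=cz/q,\qquad t_8=c/(qz),
\]
which satisfy $t_1\cdots t_8=p^2$, and the functions
\[
F(z,y)=\Gamma(cz^{\pm1}y^{\pm1}),\qquad G(z,y)=\Gamma(t_7y^{\pm1})\Gamma(t_8y^{\pm1}).
\]
The quotient $F(z,q^ky)/F(z,y)$ is a rational function of $\wp(u)$ with $k$ poles on a grid of step $\eta$. These quotients are the elliptic counterparts of the two-diagonal basis of \cite{TVZ}.

To compute $W_0F$, note that $F(z,y)$, $F(z/q,y)$ and $F(qz,y)$ are the products of $G(z,y)$ by
\[
f_0=\theta(t_7y^{\pm1})\theta(t_8y^{\pm1}),\qquad
f_-=\theta(t_8y^{\pm1})\theta(qt_8y^{\pm1}),\qquad
f_+=\theta(t_7y^{\pm1})\theta(qt_7y^{\pm1}),
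\]
respectively. Consider
\[
E(y)=\frac{\prod_{i=1}^8\theta(t_iy)}{y\,\theta(y^2)}+\frac{y\prod_{i=1}^8\theta(t_i/y)}{\theta(y^{-2})},\qquad
S=X(z)f_-+X(1/z)f_++\frac cq\,\theta(c^2/q)\,\theta(qz^{\pm2})E(y).
\]
Each of the three terms of $S$ is of type $(10,0)$ in $u$ and of type $(4,0)$ in $(2\pi i)^{-1}\log y$. As $S$ is even in both variables, the simple poles at the half-periods cancel and $S$ is entire. At $y=t_7$ we have $f_+=0$ and
\[
f_-=\theta(c^2/q^2)\theta(c^2/q)\theta(z^{-2})\theta(qz^{-2}),\qquad
E=\frac q{cz}\,\theta(c^2/q^2)\prod_{l=1}^6\theta(r_lz),
\]
so that $S=0$. By symmetry $S$ also vanishes at $y=t_8$. Hence $S=Yf_0$ with $Y$ independent of $y$. For any given $u$ we can choose $y$ with $f_0\ne0$, and so $Y\in\Theta_3$.

At $u=\he+\omega$, with $\omega$ as in \eqref{L0}, only the first term of $S$ survives and $t_7=p^nqt_8$. Therefore
\[
Y=X\,\frac{\theta(qt_8y^{\pm1})}{\theta(t_7y^{\pm1})}=\Big(\frac{c^2}{pq}\Big)^nX=e^{\pi in(\mu+2\eta)}X
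\]
at these points. Comparison with \eqref{L0} gives $Y=\kappa\Lambda_0$, that is,
\begin{equation}\label{twodiag}
\kappa\,W_0F(z,y)=-\frac cq\,\theta(c^2/q)\,\theta(qz^{\pm2})\,G(z,y)E(y).
\end{equation}
The passage from $F$ to $G$ displaces the poles by one step, and the two terms of $E$ make the action two-diagonal. This is the behaviour of the classical Heun operators of \cite{TVZ}.

\subsection{The solution}
We now sum over $y$ so that the two terms cancel. Let
\begin{equation}\label{Vodd}
V(u)=\oint_{|y|=1}\Gamma(cz^{\pm1}y^{\pm1})\,\frac{\prod_{l=1}^6\Gamma(t_ly^{\pm1})}{\Gamma(y^{\pm2})}\,\frac{dy}{y}\qquad(N\text{ odd}),
\end{equation}
defined at first on the open set of $(u,a)$ where $|t_1|,\dots,|t_8|<1$. By \eqref{twodiag} and the symmetry $y\to1/y$, $W_0V$ is a multiple of $\oint\rho(y)\,dy/y$ with
\[
\rho(y)=y^{-1}\theta(y^{-2};q)\prod_{i=1}^8\Gamma(qt_iy)\Gamma(t_i/y).
\]
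This function is holomorphic for $1\le|y|\le|q|^{-1}$ and satisfies $\rho(1/(qy))=-\rho(y)$. Its integral thus vanishes, and $W_0V=0$.

By \cite[Section 10]{Rains10}, the integral becomes an entire function of $(u,a)$ when it is multiplied by all the factors $\prod_{j,k\ge0}(1-p^jq^kxx')$, where $\{x,x'\}$ runs over the pairs taken from $t_1,\dots,t_6,cz,c/z$. The factors that do not involve $z$ are nonzero by \eqref{H}. So $V$ continues to an even meromorphic solution of $W_0V=0$ for all the parameters that we allow.

For even $N$, let $\tilde V$, $\tilde A_0$ and $\tilde\Lambda_0$ be the functions of the odd case with $a_6$ replaced by $-a_6-\eta$, and put
\begin{equation}\label{Veven}
V(u)=g(u)\tilde V(u),\qquad g(u)=\theta(-q^{1/2}z;q)\,\Gamma(qe_6z^{\pm1})\qquad(N\text{ even}),
\end{equation}
with $q^{1/2}=e^{\pi i\eta}$. The function $g$ is even and
\[
\frac{g(u-\eta)}{g(u)}=\frac{[a_6+\eta-u]}{[a_6+u]}=-\frac{\tilde A_0(u)}{A_0(u)}.
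\]
From \eqref{type} and \eqref{L0} we get $\tilde\Lambda_0=-\Lambda_0$, and again $W_0V=0$.

Two points remain. The first is that $V$ should not vanish identically. When $t_1cz=pq$, the integral \eqref{Vodd} is the elliptic beta integral of \cite{Sp01}, which equals a nonzero constant times $\prod\Gamma(xx')$ over the pairs of the six remaining parameters. Hence $V\not\equiv0$ for $a$ outside a proper analytic subset. At a point of that subset we expand $V$ along a generic line through $a$. The first nonzero Taylor coefficient solves $W_0V=0$, and we take it for $V$.

The second point is the restriction $\operatorname{Im}\eta>0$. There is always an oriented basis $(\omega_1,\omega_2)$ of $\LL$ with $\operatorname{Im}(\eta/\omega_1)>0$. Passing to this basis multiplies $[u]$ by a constant and a Gaussian $e^{\nu u^2}$. It multiplies the ratios $\Lambda_0/A_0$ prescribed in \eqref{L0} by $e^{-2\nu(\mu+2\eta)\omega}$. Substitution then shows that $V\mapsto e^{\nu(\mu+2\eta)u^2/\eta}V$ takes the solutions of the old equation to those of the new one. We have obtained:

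\begin{pr}\label{pr:V}
Under the assumptions \eqref{H}, the equation $W_0V=0$ has a nonzero even meromorphic solution. For $\operatorname{Im}\eta>0$ and generic boundary parameters it is given by \eqref{Vodd} or \eqref{Veven}, and in the remaining cases by the two modifications just described.
\end{pr}

We fix this solution. All that is used below is that it is meromorphic and not zero.

\section{Darboux transformations of the classical operator}\label{sec:darboux}

Let $\mathcal A$ be the space of entire functions of type $(N+1,-\mu/2-\eta)$. It has dimension $N+1$, and its nonzero elements are the multiples of
\begin{equation}\label{alpha}
\alpha(u)=\prod_{k=0}^N[u-\he-w_k],\qquad\sum_{k=0}^Nw_k=\frac{\mu-(N-1)\eta}2 .
\end{equation}
To $\alpha\in\mathcal A$ we attach the operator
\[
D_\alpha=\frac{\alpha(u)T^{1/2}-\alpha(-u)T^{-1/2}}{[2u]} .
\]

\subsection{The Wronskian}
The discrete Wronskian of the images under $D_\alpha$ of two solutions of $W_0V=0$ involves the following quadratic expression, which we take as the definition of $\phi_\alpha$:
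\begin{multline}\label{wr}
h(u)\phi_\alpha(u)=A_0(u)\,\alpha(u+\he)\alpha(u-\he)+A_0(-u)\,\alpha(-u+\he)\alpha(-u-\he)\\
-\Lambda_0(u)\,\alpha(\he+u)\alpha(\he-u).
\end{multline}
The right-hand side is even and of type $(2N+8,0)$, with at most simple poles at the half-periods. It therefore belongs to $\Theta_{N+4}$. At $u=\he+\omega$ we have $A_0(-u)=0$, and it reduces to
\[
\alpha(\eta+\omega)\big(A_0(\he+\omega)\alpha(\omega)-\Lambda_0(\he+\omega)\alpha(-\omega)\big).
\]
This is zero by \eqref{L0}, since \eqref{type} gives $\alpha(\omega)=s_\omega^{N+1}e^{\pi in(\mu+2\eta)}\alpha(-\omega)$. The zeros of $h$ are the points $\pm(\he+\omega)$ and they are simple. It follows that $\phi_\alpha\in\Theta_N$.

For $\alpha$ as in \eqref{alpha}, only the second term of \eqref{wr} is left at $u=w_k$. This gives, first for generic $\alpha$ and then by continuity for all $\alpha$,
\begin{equation}\label{phiw}
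\phi_\alpha(w_k)=b(-w_k)\prod_{l\ne k}[w_k+w_l][w_k+w_l+\eta].
\end{equation}

\subsection{The intertwining relation}
We look for an operator $D'_\alpha=\beta(u)T^{1/2}+\beta(-u)T^{-1/2}$ such that $W_\Lambda D_\alpha-D'_\alpha W_0$ has no terms in $T^{\pm3/2}$. The condition is $A(-u)\alpha(u+\eta)/[2u+2\eta]=\beta(u)A_0(-u-\he)$. The boundary factor $b(-u-\he)$ cancels, and we find
\[
\beta(u)=\frac{h(u)\,\phi(u-\he)\,\alpha(u+\eta)}{[2u]^2[2u+2\eta]} .
\]
For even $\Lambda$ all the operators are invariant under $u\to-u$, so that
\begin{equation}\label{inter}
W_\Lambda D_\alpha-D'_\alpha W_0=\gamma(u)T^{1/2}+\gamma(-u)T^{-1/2},
\end{equation}
where
\[
\gamma(u)=-\frac{A(-u)\alpha(-u-\eta)}{[2u+2\eta]}-\frac{\Lambda(u)\alpha(u)}{[2u]}+\beta(u)\Lambda_0(u+\he)-\beta(-u)A_0(\he-u).
\]
Let $\bar A(u)=[2u+\eta]\,b(\he-u)\,\phi(u+\he)/[2u]$, which is $A(u)$ with every $a_l$ replaced by $-a_l$. For $\alpha\ne0$ we can write
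\begin{equation}\label{gamma}
\gamma(u)=\frac{\alpha(u)}{[2u]}\big(\Lambda_\alpha(u)-\Lambda(u)\big),
\end{equation}
with the meromorphic function $\Lambda_\alpha$ defined by
\begin{multline}\label{lin}
\Lambda_\alpha(u)\alpha(u)=\bar A(u)\alpha(\eta-u)\\
+\frac{[2u-\eta]\,\phi(u-\he)}{[2u][2u+2\eta]}\Big([2u+\eta]\Lambda_0(u+\he)\alpha(u+\eta)-[2u]\,b(-u-\he)\alpha(-u-\eta)\Big).
\end{multline}
Note that the right-hand side is linear in $\alpha$.

A second form of $\Lambda_\alpha$ is obtained by eliminating $\Lambda_0$. Equation \eqref{wr} at $u+\he$ shows that the large bracket in \eqref{lin} equals
\[
\frac{[2u+2\eta]}{\alpha(-u)}\Big(b(u+\he)\,\alpha(u+\eta)\alpha(u)-[2u][2u+\eta]\,\phi_\alpha(u+\he)\Big).
\]
Hence
\begin{equation}\label{odba}
\Lambda_\alpha(u)=\bar A(u)\frac{\alpha(\eta-u)}{\alpha(u)}+\bar A(-u)\frac{\alpha(\eta+u)}{\alpha(-u)}-\frac{h(u)\,\phi(u-\he)\,\phi_\alpha(u+\he)}{\alpha(u)\alpha(-u)} .
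\end{equation}

\begin{pr}\label{pr:even}
For every nonzero $\alpha\in\mathcal A$, the function $\Lambda_\alpha$ is of type $(2N+6,0)$. It is even if and only if $\phi_\alpha$ is a constant multiple of $\phi$.
\end{pr}

\begin{proof}
The types of $\bar A(u)$ and $\alpha(\eta-u)/\alpha(u)$ are $(2N+6,-\mu+(N-1)\eta)$ and $(0,\mu-(N-1)\eta)$. The first two terms of \eqref{odba} thus have the stated type, and so does the third. The sum of the first two is even. The third is even exactly when $\phi(u-\he)\phi_\alpha(u+\he)=\phi(u+\he)\phi_\alpha(u-\he)$. This says that the elliptic function $\phi_\alpha/\phi$ has period $\eta$. Since $\eta$ is not a torsion point, such a function is constant.
\end{proof}

\section{The Wronski map}\label{sec:wronski}

The assumption on the boundary parameters enters through the next statement. It is an irreducibility property, proved by following divisors along $\eta$-orbits. An analysis of this kind was carried out for the elliptic hypergeometric equation with generic parameters in \cite{ADR}.

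\begin{pr}\label{pr:ric}
There is no meromorphic function $r$ of type $(0,\mu+2\eta)$ such that $r(u)r(-u)=1$ and
\begin{equation}\label{ric}
\frac{A_0(u)}{r(u-\he)}+A_0(-u)\,r(u+\he)=\Lambda_0(u).
\end{equation}
\end{pr}

\begin{proof}
Suppose that $r$ exists. For an orbit $O=v_O+\eta\Z$ in $\C/\LL$, let $d(O)$ be the sum of the orders of $r$ at the points of $O$. Let $k(O)$ be the number of indices $l$ with $a_l+\he\in O$. We have $d(-O)=-d(O)$, and in particular $d(O)=0$ if $O=-O$. We claim that
\begin{equation}\label{bound}
d(O)\ge-k(O).
\end{equation}
We may assume $O\ne-O$, so that no factor $[2v+j\eta]$ with $j\in\Z$ vanishes on $O$. Put
\[
U_1(v)=A_0(\he-v)\,r(v),\qquad U_2(v)=A_0(\he+v)/r(v).
\]
The product $U_1U_2$ has no pole on $O$. Hence the order of a pole of $U_2$ at $v\in O$ is at most the order of the zero of $U_1$ at $v$. Equation \eqref{ric} reads $U_2(v)+U_1(v+\eta)=\Lambda_0(v+\he)$, and $\Lambda_0$ is entire. Hence $U_1$ and $U_2$ have the same number of poles on $O$, counted with multiplicity. It follows that $U_1$ has at least as many zeros as poles on $O$. As $\sum_{v\in O}\ord_vU_1=k(O)+d(O)$, this proves \eqref{bound}.

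The sum of the zeros minus the sum of the poles of $r$ is $-\mu-2\eta$ modulo $\LL$. Pairing each orbit with its opposite, we obtain
\[
-\mu\equiv2\sum_{O:\,d(O)<0}d(O)\,v_O\pmod{\LL+\eta\Z}.
\]
By \eqref{bound} we can select, for each orbit in the sum, $|d(O)|$ indices $l$ with $a_l+\he\in O$. If $J$ is the set of all the selected indices, then $\mu-2\sum_{l\in J}a_l\in\LL+\eta\Z$. This contradicts \eqref{H}.
\end{proof}

Two consequences will be needed. First, let $f\ne0$ be a meromorphic function of type $(k,-\mu/2-\eta)$ for some $k$. Then
\begin{equation}\label{nofirst}
f(u)V(u+\he)\pm f(-u)V(u-\he)\not\equiv0 .
\end{equation}
Otherwise $r(u)=V(u+\he)/V(u-\he)=\mp f(-u)/f(u)$ would have all the properties excluded by Proposition~\ref{pr:ric}, equation \eqref{ric} being $W_0V=0$.

Second, $\phi_\alpha\ne0$ whenever $\alpha\ne0$. Indeed, if $\phi_\alpha=0$, division of \eqref{wr} by $\alpha(\he+u)\alpha(\he-u)$ shows that $r(u)=\alpha(-u)/\alpha(u)$ solves \eqref{ric}. The map $\alpha\mapsto\phi_\alpha$ is thus given by $N+1$ quadratic forms in $N+1$ variables with no common nontrivial zero. B\'ezout's theorem yields:

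\begin{pr}\label{pr:deg}
The Wronski map $\mathsf w:\mathbb P(\mathcal A)\to\mathbb P(\Theta_N)$, $\alpha\mapsto\phi_\alpha$, is a finite morphism of degree $2^N$ between projective spaces of dimension $N$.
\end{pr}

Recall what this implies. Outside a proper algebraic subset of $\mathbb P(\Theta_N)$, the fibres consist of $2^N$ distinct points. When $\phi'$ tends to $\phi$, exactly $m$ points of the fibre over $\phi'$ tend to each point of multiplicity $m$ of the fibre over $\phi$.

\section{The complete spectrum}\label{sec:spectrum}

We are ready to solve the problem of Section~\ref{sec:chain}. Define
\[
\mathcal Q=\{D_\alpha V:\ \alpha\in\mathcal A\}.
\]
This space consists of even meromorphic functions, and it has dimension $N+1$ by \eqref{nofirst}. It does not depend on the inhomogeneities.

\begin{thm}
Assume \eqref{H} and let $\xi_1,\dots,\xi_N$ be arbitrary.
\begin{enumerate}
\item[(i)] A function $\Lambda\in\Theta_{N+3}$ is an eigenvalue of the transfer matrix $\mathcal T$ if and only if the homogeneous Baxter equation \eqref{TQ} has a nonzero solution $Q\in\mathcal Q$. This solution is unique up to a constant factor.
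\item[(ii)] The map $\alpha\mapsto\Lambda_\alpha$ is a bijection from the fibre $\mathsf w^{-1}(\phi)$ onto the set of eigenvalues, and the solution belonging to $\Lambda_\alpha$ is $Q=D_\alpha V$. The algebraic multiplicity of $\Lambda_\alpha$ equals the multiplicity of $\alpha$ in the fibre.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the solutions in $\mathcal Q$.} Let $\Lambda\in\Theta_{N+3}$ and $\alpha\ne0$. Applying \eqref{inter} to $V$ gives
\[
W_\Lambda D_\alpha V=\gamma(u)V(u+\he)+\gamma(-u)V(u-\he).
\]
By \eqref{gamma} and Proposition~\ref{pr:even}, $\gamma$ is of type $(3N+3,-\mu/2-\eta)$. In view of \eqref{nofirst}, $D_\alpha V$ solves \eqref{TQ} if and only if $\gamma=0$, that is, $\Lambda=\Lambda_\alpha$. In that case $\Lambda_\alpha$ is even, and so $\alpha\in\mathsf w^{-1}(\phi)$ by Proposition~\ref{pr:even}. Part (i) will therefore follow from part (ii).

\emph{Step 2: injectivity.} Suppose that two independent functions in $\mathsf w^{-1}(\phi)$ give the same $\Lambda_\alpha=\Lambda$, which is then even. Since \eqref{lin} is linear in $\alpha$, we have $\Lambda_\alpha=\Lambda$ for every nonzero $\alpha$ in their span. By Proposition~\ref{pr:even}, $\phi_\alpha=C(\alpha)\phi$ on this span, where $C$ is a quadratic form in two variables. Such a form has a nontrivial zero. This is impossible, since $\phi_\alpha\ne0$ for $\alpha\ne0$.

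\emph{Step 3: generic inhomogeneities.} Call the function \eqref{alpha} \emph{regular} if
\begin{equation}\label{reg}
\prod_kb(-w_k)[2w_k-\eta]\ \prod_{k,l}[w_k+w_l][w_k+w_l+\eta]\ \prod_{k\ne l}[w_k-w_l]\ne0 .
\end{equation}
No factor vanishes identically on the hyperplane in \eqref{alpha}. The only ones that can be constant there are $[w_0+w_1]$ and $[w_0+w_1+\eta]$ for $N=1$. These equal $[\mu/2]$ and $[\mu/2+\eta]$, which are nonzero by \eqref{H}. The non-regular functions thus form a proper algebraic subset of $\mathbb P(\mathcal A)$, and its image under $\mathsf w$ is a proper algebraic subset of $\mathbb P(\Theta_N)$. Consequently, for almost all $\xi$,
\begin{itemize}
\item the fibre $\mathsf w^{-1}(\phi)$ consists of $2^N$ distinct regular functions;
\item $[2\xi_j\pm\eta][2\xi_j\pm3\eta]\ne0$ for all $j$;
\item Proposition~\ref{pr:sov} applies.
\end{itemize}
Take such a $\xi$ and $\alpha\in\mathsf w^{-1}(\phi)$. We show that $\Lambda_\alpha$ is an eigenvalue.

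By \eqref{lin}, the polar divisor of $\Lambda_\alpha$ is bounded by the divisor of $\alpha(u)[2u][2u+2\eta]$. As $\Lambda_\alpha$ is even, it is also bounded by that of $\alpha(-u)[2u][2u-2\eta]$. The functions $\alpha(u)[2u+2\eta]$ and $\alpha(-u)[2u-2\eta]$ have no common zero, by \eqref{reg} and because $4\eta\notin\LL$, and they do not vanish at the half-periods. Only simple poles at the half-periods remain possible, and they are ruled out by parity. Hence $\Lambda_\alpha\in\Theta_{N+3}$.

The second line of \eqref{lin} vanishes at $u=\he+v$ when $v$ is a half-period or one of the points $\pm\xi_j$. For these $v$,
\begin{equation}\label{vals}
\Lambda_\alpha(\he+v)\,\alpha(\he+v)=\bar A(\he+v)\,\alpha(\he-v).
\end{equation}
Moreover $\alpha(\he+v)\ne0$. For a half-period this follows from $[2w_k]\ne0$. For $v=\pm\xi_j$ it follows from $\phi_\alpha(w_k)\ne0$, which is a consequence of \eqref{phiw} and \eqref{reg}.

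Multiplying the relations \eqref{vals} for $v=\xi_j$ and $v=-\xi_j$ gives \eqref{sov2}, since $\bar A(\he+v)\bar A(\he-v)=A(\he+v)A(\he-v)$. For $v=\omega$, the rule \eqref{type} applied to $b$ and to $\alpha$ gives
\[
\bar A(\he+\omega)=e^{2\pi in\mu}A(\he+\omega),\qquad
\frac{\alpha(\he-\omega)}{\alpha(\he+\omega)}=s_\omega^{N+1}e^{\pi in((N-1)\eta-\mu)},
\]
and \eqref{vals} becomes \eqref{sov1}. By Proposition~\ref{pr:sov}, $\Lambda_\alpha$ is an eigenvalue. By Step 2 we obtain $2^N$ distinct eigenvalues in this manner, and so all of them.

\emph{Step 4: arbitrary inhomogeneities.} Let $\xi$ be arbitrary, and choose $\xi^{(m)}\to\xi$ as in Step 3. Denote the points of the corresponding fibres by $\alpha_i^{(m)}$, $i=1,\dots,2^N$, normalized to have norm one in $\mathcal A$. Let $\Lambda_i^{(m)}$ be the eigenvalues that they define. After passing to a subsequence, $\alpha_i^{(m)}\to\alpha_i\ne0$ and $\Lambda_i^{(m)}\to\Lambda_i$ for every $i$. The $\alpha_i$ list the fibre $\mathsf w^{-1}(\phi)$ with its multiplicities, by Proposition~\ref{pr:deg}. The $\Lambda_i$ list the eigenvalues at $\xi$ with their algebraic multiplicities, by continuity of the spectrum. Equation \eqref{lin} passes to the limit and gives $\Lambda_i=\Lambda_{\alpha_i}$. Together with Step 2, this proves (ii).
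\end{proof}

\section{Bethe equations}\label{sec:bethe}

Each solution $Q$ is determined by the $N+1$ zeros of $\alpha$, and the condition $\phi_\alpha=C\phi$ can be written in terms of these zeros alone. By \eqref{phiw} it implies
\begin{equation}\label{BAE}
\prod_{l=1}^6[w_k-a_l]\prod_{l\ne k}[w_k+w_l][w_k+w_l+\eta]=C\prod_{j=1}^N[w_k\pm\xi_j],\qquad k=0,\dots,N,
\end{equation}
with $\sum_kw_k=(\mu-(N-1)\eta)/2$. Call a solution of this system \emph{admissible} if $[w_k\pm w_l]\ne0$ for $k\ne l$. Two solutions are identified if they define the same $\alpha$ up to a factor.

\begin{pr}
For every $\xi$, each admissible solution of \eqref{BAE} gives an eigenvalue $\Lambda_\alpha$, and different solutions give different eigenvalues. For almost all $\xi$ there are exactly $2^N$ admissible solutions, and they give the whole spectrum.
\end{pr}

\begin{proof}
For an admissible solution, the element $\phi_\alpha-C\phi$ of $\Theta_N$ vanishes at $N+1$ points that are inequivalent under $u\to\pm u+\LL$. It is therefore zero, and part (ii) of the theorem applies. For almost all $\xi$ the $2^N$ points of the fibre are regular by Step 3, and hence admissible.
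\end{proof}

With $\phi_\alpha=C\phi$, formula \eqref{odba} is a relation with an inhomogeneous term and two functions $\alpha(u)$ and $\alpha(-u)$, of the type introduced in \cite{CYSW}. The theorem explains the meaning of these two functions. They are the coefficients of the operator that carries the hypergeometric function $V$ to a solution of the homogeneous equation.

\section{Concluding remarks}\label{sec:concluding}

Starting from the elliptic operator that displaces the poles of rational functions on a grid, we have obtained all the eigenvalues of the open XYZ chain with unconstrained boundary fields from a homogeneous Baxter equation. The boundary parameters select the function $V$. The inhomogeneities select a fibre of the Wronski map, and the points of that fibre are the eigenvalues.

The limits of the result should be kept in mind. When the boundary parameters violate \eqref{H}, a passage to the limit in \eqref{lin} still attaches to every eigenvalue a nonzero $\alpha$ with $W_\Lambda D_\alpha=D'_\alpha W_0$. However, $D_\alpha V$ may then vanish, and we make no claim of bijectivity. The same holds when $\eta$ is a torsion point, as far as the operators remain defined. For the homogeneous chain, the theorem gives the whole spectrum in terms of the equation $\phi_\alpha=C\phi$, but we have not shown that every solution has admissible zeros.

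It would be of interest to construct an operator on $(\C^2)^{\otimes N}$ whose eigenvalues are the functions $D_\alpha V$, and to compare its trigonometric limit with the $Q$-operator of \cite{LP}. Finally, one may ask whether the absence of an inhomogeneous term in \eqref{TQ} can be put to use in the thermodynamic limit.

\end{document}
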